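\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.4cm,right=2.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathcal F}
\newcommand{\ms}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\bS}{\mathbb S}
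\newcommand{\bD}{\mathbb D}

\title[Collision in a compressible fluid: a short proof]{A short proof of collision of a rough body with its container in a 3D compressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin, Ne\v casov\'a, Oschmann, and Roy showed that a heavy rigid body with a $C^{1,\alpha}$ tip, falling in a compressible Newtonian fluid, reaches the bottom of its container in finite time for suitable $\alpha$. We give a short proof of their theorem in its full range of exponents. The momentum equation is tested with a field that does not move with the body. The argument needs no smallness of the initial velocity: it suffices that the mass of the body exceed a geometric constant times the mass of the fluid.
\end{abstract}

\maketitle

\section{Introduction}

Let a rigid body $\ms(t)$, of constant density $\rho_s>0$ and mass $m=\rho_s|\ms(0)|$, translate inside a bounded container $\Omega\subset\R^3$. The remaining space $\mf(t)=\Omega\setminus\overline{\ms(t)}$ is filled with a barotropic fluid. The density $\rho$ and velocity $\bu$ of the fluid, and the center of mass $\mathbf G$ of the body, obey
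\begin{equation}\label{system}
\begin{cases}
\del_t\rho+\div(\rho\bu)=0 & \text{in }\mf(t),\\
\del_t(\rho\bu)+\div(\rho\bu\otimes\bu)-\div\bS(\bu)+\nabla p=\rho\mathbf f & \text{in }\mf(t),\\
\bu=\dot{\mathbf G}(t) & \text{on }\del\ms(t),\\
\bu=0 & \text{on }\del\Omega,\\
m\ddot{\mathbf G}=-\int_{\del\ms(t)}(\bS(\bu)-p\mathbb I)\mathbf n\dd S+\int_{\ms(t)}\rho_s\mathbf f\dd x,\\
\rho(0)=\rho_0,\quad(\rho\bu)(0)=\bq_0,\quad\mathbf G(0)=\mathbf G_0,\quad\dot{\mathbf G}(0)=\mathbf V_0.
\end{cases}
\end{equation}
Here $\mathbf n$ points out of the fluid, $p=\rho^\gamma$ with $\gamma>\frac32$, and
\[
\bS(\bu)=2\mu\bD(\bu)+\lambda\mathbb I\div\bu,\qquad \bD(\bu)=\tfrac12(\nabla\bu+\nabla^T\bu),\qquad \mu>0,\quad 2\mu+3\lambda\geq0.
\]

Whether the body can reach the wall depends on its shape and on the boundary conditions. In an incompressible fluid with no-slip conditions, a disc or a ball does not reach a flat wall in finite time \cite{H07,HT09}, while slip permits contact \cite{GVHW15}. G\'erard-Varet and Hillairet \cite{GVH10} proved that a planar body with a $C^{1,\alpha}$ tip can collide exactly when $\alpha<\frac12$, and they computed the drag on such tips in three dimensions in \cite{GVH12}. Starovoitov \cite{S04} bounded the speed of approach in terms of Sobolev norms of the velocity. The critical exponent $\frac{3+\alpha}{1+2\alpha}$ that we meet below is already present in his estimate.

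For the compressible system \eqref{system}, collision was established by Jin, Ne\v casov\'a, Oschmann, and Roy \cite{JNOR}. Their result was carried over to non-Newtonian and heat conducting fluids in \cite{NO24}; see also the survey \cite{O24}. These three works use the same argument. The momentum equation is tested with a solenoidal field $\bw_{h(t)}$ fitted to the current height $h(t)$ of the body. This requires bounds on $\bw_h$, $\nabla\bw_h$, $\del_h\bw_h$, and $\dot h$. Six integrals are then estimated, with fluid and solid parts separated in order to follow their dependence on $m$.

The purpose of this note is to give a simpler proof, based on two observations. First, the test function need not follow the body. We take it equal to $\be_3$ on the \emph{whole region swept by the body}, so that it is independent of time, and neither $\del_h\bw_h$ nor $\dot h$ appears. Second, its vertical component is bounded. By conservation of mass, the gravity term is then at least $g(m-\kappa M)t$, where $M$ is the mass of the fluid and $\kappa$ is a geometric constant. The three other terms are $O(1+\sqrt t)$, so the size of their constants is irrelevant, and nothing has to be tracked in $m$.

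We keep from \cite{H07,GVH10,GVH12} the idea of testing with the curl of a potential that interpolates across the gap, and the way of gluing it with cut-off functions. The H\"older estimates for the convective and viscous terms are those of \cite{JNOR}. No result of these papers is used in the proof.

\subsection{Weak formulation and main result}

We extend $\rho$ and $\bu$ by $\rho_s$ and $\dot{\mathbf G}(t)$ in $\ms(t)$, and by zero outside $\Omega$. The initial data are extended in the same way. We assume that $\rho_0\geq0$, that $\bq_0=0$ where $\rho_0=0$, and we set
\[
E_0=\int_\Omega\Big(\frac{|\bq_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)\dd x<\infty,\qquad M=\int_{\mf(0)}\rho_0\dd x.
\]

\begin{Definition}\label{def}
We call $(\rho,\bu,\mathbf G)$ a \emph{finite energy weak solution} of \eqref{system} on $[0,T]$ if the following hold.
\begin{itemize}
\item $0\leq\rho\in L^\infty(0,T;L^\gamma(\Omega))\cap C([0,T];L^1(\Omega))$ with $\rho(0)=\rho_0$, $\bu\in L^2(0,T;W^{1,2}_0(\Omega))$, and $\mathbf G\in W^{1,\infty}(0,T)$.
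\item $\del_t\rho+\div(\rho\bu)=0$ in the sense of distributions on $(0,T)\times\R^3$.
\item For each $\phi\in C_c^\infty([0,T)\times\Omega;\R^3)$ such that $\phi(t,\cdot)$ is constant near $\overline{\ms(t)}$, and for a.e.\ $t$,
\begin{multline}\label{momentum}
\int_0^t\!\int_\Omega\big[\rho\bu\cdot\del_t\phi+(\rho\bu\otimes\bu-\bS(\bu)):\bD(\phi)+p\div\phi+\rho\mathbf f\cdot\phi\big]\dd x\dd\tau\\
=\int_\Omega\big[(\rho\bu)(t)\cdot\phi(t)-\bq_0\cdot\phi(0)\big]\dd x.
\end{multline}
\item For a.e.\ $t$,
\begin{equation}\label{energy}
\int_\Omega\Big(\frac{\rho|\bu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)\dd x+\int_0^t\!\int_\Omega\bS(\bu):\bD(\bu)\dd x\dd\tau\leq E_0+\int_0^t\!\int_\Omega\rho\mathbf f\cdot\bu\dd x\dd\tau.
\end{equation}
\end{itemize}
\end{Definition}

This is the definition of \cite{JNOR} without the renormalized continuity equation, which we do not need. For the existence theory we refer to \cite{F03}.

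The geometric setting is also that of \cite{JNOR}. Write $r=\sqrt{x_1^2+x_2^2}$, and fix $r_0\in(0,1)$ and $d_0>0$.
\begin{itemize}
\item[(A1)] The force is gravity: $\mathbf f=-g\be_3$ with $g>0$.
\item[(A2)] The body moves vertically, $\ms(t)=\ms(0)+(h(t)-h(0))\be_3$, and can touch $\del\Omega$ only at the origin.
\item[(A3)] The wall is flat near the origin: $\Omega\cap B=B\cap\{x_3>0\}$ for an open ball $B$ centered at $0$, of radius at most $r_0$.
\item[(A4)] For $r\leq2r_0$, the body is bounded from below by the graph $x_3=h(t)+r^{1+\alpha}$, which is the lower part of $\del\ms(t)$.
\item[(A5)] With $Q=[-r_0,r_0]^2\times\{0\}$, we have $\dist(\ms(t),\del\Omega\setminus Q)\geq d_0$ for all $t$.
\end{itemize}
The height $h$ is continuous, and contact means $h=0$. We prove the following form of the main theorem of \cite{JNOR}.

\begin{Theorem}\label{main}
Let $\Omega$ and $\ms(0)$ be bounded domains of class $C^{1,\alpha}$, and let
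\begin{equation}\label{range}
\gamma>3,\qquad 0<\alpha<\min\Big\{\frac13,\frac{3(\gamma-3)}{4\gamma+3}\Big\}.
\end{equation}
There is a constant $\kappa=\kappa(\Omega,\alpha,r_0,d_0)$ with the following property. If $m>\kappa M$, then in every finite energy weak solution satisfying \textup{(A1)--(A5)} the body touches $\del\Omega$ in finite time. More precisely, there is $\overline T<\infty$, depending only on the data, such that $h>0$ on $[0,T]$ implies $T\leq\overline T$.
\end{Theorem}

\begin{Remark}
In \cite{JNOR}, the mass is assumed large and $\mathbf V_0$ small, in the sense of an inequality involving an unspecified constant $C_0$. That inequality implies $m>C_0\big(\int_{\mf(0)}\rho_0^\gamma/(\gamma-1)\dd x\big)^{1/\gamma}$. By H\"older's inequality, this gives $m>\kappa M$ once $C_0$ is large enough in terms of $\gamma$ and the geometry. In Theorem~\ref{main} the initial velocities are arbitrary, and they affect only $\overline T$.
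\end{Remark}

\noindent\textbf{Organization of the paper.} Section~\ref{sec2} records the energy bound. In Section~\ref{sec3} we build the test function, prove Theorem~\ref{main}, and then show that the range \eqref{range} can be enlarged. Throughout, $\|\cdot\|_q$ denotes the norm of $L^q(\Omega)$.

\section{A priori bounds}\label{sec2}

\begin{Proposition}\label{apriori}
Under \textup{(A1)}, a finite energy weak solution satisfies $\int_{\mf(t)}\rho\dd x=M$ for all $t\in[0,T]$, and for a.e.\ $t$,
\begin{equation}\label{bound}
\int_\Omega\Big(\frac{\rho|\bu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)\dd x+\mu\int_0^t\|\nabla\bu\|_2^2\dd\tau\leq E:=E_0+g(m+M)\diam\Omega.
\end{equation}
\end{Proposition}

\begin{proof}
Testing the continuity equation with functions equal to $1$ and to $x_3$ near $\overline\Omega$, we get
\[
\int_\Omega\rho(t)\dd x=m+M,\qquad
\int_0^t\!\int_\Omega\rho\mathbf f\cdot\bu\dd x\dd\tau=g\int_\Omega(\rho_0-\rho(t))\,x_3\dd x\leq g(m+M)\diam\Omega.
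\]
The first identity gives the mass of the fluid. Since $\bu$ has zero trace and $\mu+\lambda\geq0$,
\[
\int_\Omega\bS(\bu):\bD(\bu)\dd x=\mu\|\nabla\bu\|_2^2+(\mu+\lambda)\|\div\bu\|_2^2\geq\mu\|\nabla\bu\|_2^2.
\]
Now \eqref{bound} follows from \eqref{energy}.
\end{proof}

\begin{Remark}
The constant $E$ includes the potential energy of the body, which is of order $m$. This contribution is left out of the corresponding bound in Section~2 of the arXiv version of \cite{JNOR}. It is harmless here, because we only use that $E$ does not depend on $T$.
\end{Remark}

\section{A time-independent test function}\label{sec3}

\subsection{Construction}

In this subsection, $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $\Omega$, $\alpha$, $r_0$, and $d_0$.

\begin{Lemma}\label{test}
Let $0<\alpha\leq1$, assume \textup{(A2)--(A5)}, and let $h>0$ on $[0,T]$. Then there is a field $\bw\in C_c^\infty(\Omega;\R^3)$ with $\div\bw=0$, equal to $\be_3$ near $\overline{\ms(t)}$ for every $t\in[0,T]$, such that
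\begin{equation}\label{wbounds}
|w_3|\leq\kappa,\qquad\|\nabla\bw\|_q\leq C_q\quad\text{for }1\leq q<\frac{3+\alpha}{1+2\alpha}.
\end{equation}
The constant $\kappa$ depends only on $\Omega,\alpha,r_0,d_0$, and $C_q$ depends only on these and on $q$.
\end{Lemma}

\begin{proof}
By (A4) and (A5), the body always lies in the compact set
\[
K=\{x\in\overline\Omega:\dist(x,\del\Omega\setminus Q)\geq d_0\}\setminus\{r<2r_0,\ x_3<r^{1+\alpha}\}.
\]
A point of $K\cap\del\Omega$ belongs to $Q$, so it has $r<2r_0$ and $0=x_3\geq r^{1+\alpha}$. Thus $K\cap\del\Omega\subset\{0\}$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. Then $K\cap\supp(1-\chi)$ is a compact subset of $\Omega$, and we fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ near it. Fix also $\Phi\in C^\infty(\R)$ with $\Phi=0$ on $(-\infty,\frac13]$ and $\Phi=1$ on $[\frac23,\infty)$. These three functions do not depend on the solution or on $T$.

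Choose $\eps\in(0,1)$ with $\eps^{1+\alpha}\leq\min_{[0,T]}h$, and put
\begin{gather*}
\sigma=\sqrt{r^2+\eps^2},\qquad s=\frac{x_3}{\sigma^{1+\alpha}},\qquad\theta=\chi\,\Phi(s)+(1-\chi)\,\eta,\\
\bw=\nabla\times(x_1\theta\,\be_2)=(-x_1\del_3\theta,\ 0,\ \theta+x_1\del_1\theta).
\end{gather*}
Since $\Phi(s)=0$ for $x_3\leq\eps^{1+\alpha}/3$, (A3) gives $\theta\in C_c^\infty(\Omega)$. Hence $\bw\in C_c^\infty(\Omega;\R^3)$, and $\div\bw=0$. On $\overline{\ms(t)}\cap B$ we have $x_3\geq\eps^{1+\alpha}+r^{1+\alpha}\geq\sigma^{1+\alpha}$, by (A4) and $\frac{1+\alpha}2\leq1$. So $s\geq1$ there, and both terms of
\[
1-\theta=\chi\,(1-\Phi(s))+(1-\chi)(1-\eta)
\]
vanish near $\overline{\ms(t)}$. Therefore $\bw=\be_3$ near $\overline{\ms(t)}$.

It remains to prove \eqref{wbounds}. Outside the gap $\Gamma=B\cap\{0<x_3<\sigma^{1+\alpha}\}$, only the fixed functions $\chi$ and $\eta$ contribute to the derivatives of $\theta$, so $|\bw|+|\nabla\bw|\lesssim1$. In $\Gamma$ we have $0<s<1$, $r\leq\sigma\leq2$, and
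\[
\del_js=-(1+\alpha)\frac{x_js}{\sigma^2}\quad(j=1,2),\qquad\del_3s=\sigma^{-1-\alpha},\qquad|\nabla^2s|\lesssim\sigma^{-2-\alpha}.
\]
The chain rule yields $|\del_1\theta|\lesssim\sigma^{-1}$, $|\nabla\theta|\lesssim\sigma^{-1-\alpha}$, and $|\nabla^2\theta|\lesssim\sigma^{-2-2\alpha}$. As $|x_1|\leq\sigma$, it follows that
\begin{equation}\label{pointwise}
|w_3|\lesssim1,\qquad|\nabla\bw|\lesssim|\nabla\theta|+\sigma|\nabla^2\theta|\lesssim\sigma^{-1-2\alpha}\qquad\text{in }\Gamma.
\end{equation}
Finally, the gap has height at most $\sigma^{1+\alpha}$, and $r\dd r=\sigma\dd\sigma$. Hence
\[
\int_\Gamma\sigma^{-q(1+2\alpha)}\dd x\leq2\pi\int_0^2\sigma^{2+\alpha-q(1+2\alpha)}\dd\sigma.
\]
The right-hand side does not involve $\eps$, and it is finite when $q(1+2\alpha)<3+\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[\unskip\nopunct]
Let $h>0$ on $[0,T]$, and take $\bw$ and $\kappa$ from Lemma~\ref{test}. From now on, $C$ may depend on all the data, including $m$ and $E$, but not on $T$. The two upper bounds on $\alpha$ in \eqref{range} say precisely that $2$ and $\frac{3\gamma}{2\gamma-3}$ are smaller than $\frac{3+\alpha}{1+2\alpha}$. By \eqref{wbounds} and the Sobolev inequality $\|\mathbf v\|_6\leq C\|\nabla\mathbf v\|_2$ on $W^{1,2}_0(\Omega)$,
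\[
\|\bw\|_6+\|\nabla\bw\|_2+\|\nabla\bw\|_{\frac{3\gamma}{2\gamma-3}}\leq C.
\]

In \eqref{momentum} take $\phi=\zeta(t)\bw(x)$, where $\zeta\in C_c^\infty([0,T))$ equals $1$ on $[0,T/2]$. On this interval $\del_t\phi=0$ and $\div\phi=0$. Thus, for a.e.\ $t<T/2$,
\begin{multline*}
g\int_0^t\!\int_\Omega\rho w_3\dd x\dd\tau
=\int_0^t\!\int_\Omega\rho\bu\otimes\bu:\bD(\bw)\dd x\dd\tau-2\mu\int_0^t\!\int_\Omega\bD(\bu):\bD(\bw)\dd x\dd\tau\\
+\int_\Omega\big(\bq_0-(\rho\bu)(t)\big)\cdot\bw\dd x=:I_1+I_2+I_3.
\end{multline*}
We have $w_3=1$ on the body and $w_3\geq-\kappa$ in the fluid. By Proposition~\ref{apriori}, the left-hand side is therefore at least $g(m-\kappa M)t$. On the right-hand side, H\"older's inequality, the Sobolev inequality, and \eqref{bound} give
\begin{align*}
|I_1|&\leq\int_0^t\|\rho\|_\gamma\|\bu\|_6^2\|\nabla\bw\|_{\frac{3\gamma}{2\gamma-3}}\dd\tau\leq C\int_0^t\|\nabla\bu\|_2^2\dd\tau\leq C,\\
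|I_2|&\leq2\mu\|\nabla\bw\|_2\int_0^t\|\nabla\bu\|_2\dd\tau\leq C\sqrt t,\\
|I_3|&\leq\Big(\|\bq_0/\sqrt{\rho_0}\|_2\|\rho_0\|_{3/2}^{1/2}+\|(\sqrt\rho\,\bu)(t)\|_2\|\rho(t)\|_{3/2}^{1/2}\Big)\|\bw\|_6\leq C.
\end{align*}
Letting $t\to T/2$, we arrive at
\[
g(m-\kappa M)\,T\leq C(1+\sqrt T).
\]
Since $m>\kappa M$, this bounds $T$ by a number $\overline T$ that depends only on the data.
\end{proof}

\begin{Remark}
The proof never uses the form of $\bu$ inside the body. It therefore also covers the variant mentioned in \cite{JNOR} in which the body has an angular velocity, as long as (A1)--(A5) hold. That velocity need not be small.
\end{Remark}

\subsection{Discussion of the range of exponents}

The same test function gives slightly more: \emph{Theorem~\ref{main} remains true if \eqref{range} is replaced by}
\[
0<\alpha<\frac13,\qquad\gamma\geq3(1+\alpha).
\]
This range contains \eqref{range}, since $\frac{3(\gamma-3)}{4\gamma+3}<\frac{\gamma-3}3$ for $\gamma>3$. It allows every $\alpha<\frac13$ as soon as $\gamma\geq4$, whereas \eqref{range} does so only for $\gamma\geq6$.

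Only the estimate of $I_1$ has to be changed. We use Hardy's inequality across the gap, a familiar tool in the incompressible theory (cf.\ \cite{GVH10}). It states that $\int_0^\ell|v(z)/z|^2\dd z\leq4\int_0^\ell|v'|^2\dd z$ for $v\in W^{1,2}(0,\ell)$ with $v(0)=0$. Applied on the vertical segments of $\Omega\cap B$, it gives $\|\bu/x_3\|_{L^2(\Gamma)}\leq2\|\nabla\bu\|_2$. Put $b=\frac{1+2\alpha}{1+\alpha}<2$. In $\Gamma$ we have $x_3<\sigma^{1+\alpha}$, so $|\nabla\bw|\leq Cx_3^{-b}$ by \eqref{pointwise}. Elsewhere $|\nabla\bw|\leq C$. Since $\frac1{3(1+\alpha)}+\frac b2+\frac{2-b}6=1$, H\"older's inequality yields
\[
\int_\Omega\rho|\bu|^2|\nabla\bw|\dd x\leq C\|\rho\|_{3/2}\|\bu\|_6^2+C\|\rho\|_{3(1+\alpha)}\|\bu/x_3\|_{L^2(\Gamma)}^b\|\bu\|_6^{2-b}\leq C\|\rho\|_\gamma\|\nabla\bu\|_2^2.
\]
Hence $|I_1|\leq C$ again, and the rest of the proof is unchanged.

For $\alpha\geq\frac13$, Lemma~\ref{test} no longer bounds $\|\nabla\bw\|_2$, and we make no claim about collision.

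\end{document}
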